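\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\Ha}{\mathcal{H}_{\alpha}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\title{The optimal Fourier decay of measures supported on the well-approximable numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
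We give a necessary and sufficient condition for the $\psi$-well-approximable numbers to support a measure with a prescribed regular rate of Fourier decay. It applies to every non-increasing $\psi$ with $\psi(q)\le q^{-\tau}$ for some $\tau>2$. For $\psi(q)=q^{-\tau}$, the rate $|\xi|^{-1/\tau}(\log\log|\xi|)^{-\beta}$ is attained if and only if $\beta\le1$. This sharpens a theorem of Fraser and Nguyen and proves its converse. We also give such a condition for sets of finite Hausdorff measure. Both results hold in $\R^d$.
\end{abstract}

\section{Introduction and Background}

\subsection{Harmonic analysis on fractal sets}
The size of a set limits the Fourier decay of the measures that live on it. If $0\le s\le d$ and a Borel set $E\subset\R^d$ carries a probability measure with $|\hat\mu(\xi)|\lesssim(1+|\xi|)^{-s/2}$, then $E$ has Hausdorff dimension at least $s$. The supremum of such $s$ is the \textbf{Fourier dimension} of $E$, and $E$ is a \textbf{Salem set} when the two dimensions agree; see Mattila \cite{Mattila}. Salem \cite{Salem} produced such sets at random. Kaufman \cite{Kaufman} found explicit ones among the sets
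\[
E(\psi)=\Big\{x\in\R^d:\ \Big|x-\frac aq\Big|\le\psi(q)\ \text{ for infinitely many }(a,q)\in\Z^d\times\N\Big\}.
\]
For $d=1$ and $\tau>2$, the set $E(q^{-\tau})$ has Hausdorff dimension $2/\tau$, and Kaufman's measure on it satisfies $|\hat\mu(\xi)|=o(|\xi|^{-1/\tau}\log|\xi|)$. Bluhm \cite{Bluhm98} gave an account of the construction, and Hambrook \cite{Hambrook} extended it to general $\psi$.

The exponent of decay is now known in great generality. Hambrook and Yu \cite{HY} and Cai and Hambrook \cite{CH} computed Fourier dimensions for well-approximable vectors and matrices. Tan and Zhou \cite{TZ} treated coprime inhomogeneous approximation, and He, Li and Wang \cite{HLW} treated exact approximation. Fourier dimension does not detect logarithmic factors.

The finest rate that we know of is due to Fraser and Nguyen \cite[Theorem 2.1]{FN}. Let $d=1$ and $\psi(q)=q^{-\tau+o(1)}$ with $2<\tau<\infty$, and let $1\le\chi(q)\le\log q$. Under growth conditions on $\psi$ and $\chi$, they show that if
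\begin{equation}\label{eq:FNcond}
\sum_{p\text{ prime}}\frac1{p\chi(p)}=\infty,
\end{equation}
then for each $\omega$ increasing to infinity there is a probability measure on $E(\psi)$ with
\begin{equation}\label{eq:FN}
|\hat\mu(\xi)|\lesssim\omega(|\xi|)\,\theta(|\xi|),\qquad\text{where }\ \theta(t)=\frac1{\psi^{-1}(1/t)\,\chi(\psi^{-1}(1/t))}.
\end{equation}
For $\psi(q)=q^{-\tau}$ this gives, for instance, the rate $\omega(|\xi|)|\xi|^{-1/\tau}/\log\log|\xi|$.

In the other direction, the standard argument bounds the mass near the fractions with one denominator $q$ and sums over $q$; see \cite{PVZZ,HY,CH}. Carried out without loss, it excludes the rate $|\xi|^{-1/\tau}(\log|\xi|)^{-1-\epsilon}$. About one logarithm separates the two results. It corresponds to the density of the primes, which are the only denominators used in \cite{Kaufman,FN}.

\subsection{Two problems in geometric measure theory}
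The following questions are posed in \cite[Problems 1.2--1.4]{FN}.

\begin{problem}\label{prob:E}
Given $\psi$, describe the functions $\Theta$ such that $E(\psi)$ supports a measure with $|\hat\mu(\xi)|\lesssim\Theta(|\xi|)$.
\end{problem}

Let $\Ha$ be the Hausdorff measure associated with a dimension function $\alpha$. A set $E$ is an \textbf{$\alpha$-set} if $0<\Ha(E)<\infty$. When $\alpha(u)=u^s$ it is called an \textbf{$s$-set}.

\begin{problem}\label{prob:alpha}
Decide when some $\alpha$-set supports a measure with $|\hat\mu(\xi)|\lesssim\sqrt{\alpha(1/|\xi|)}$ for $|\xi|\ge1$. In particular, decide when some $s$-set supports a measure with $|\hat\mu(\xi)|\le|\xi|^{-s/2}$.
\end{problem}

Fraser and Nguyen come within a factor $\omega$ of the rate in Problem \ref{prob:alpha}, and they conjecture that only integer powers attain it. Their question is related to one of Mitsis \cite{Mitsis}, which asks in addition that $\mu(B(x,r))\sim r^s$ on the support.

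We solve Problem \ref{prob:E} for regular $\Theta$, throughout the range of \cite{FN} and for all faster $\psi$. It turns out that composite denominators give no advantage. We also solve Problem \ref{prob:alpha} for $s$-sets and for a wide class of $\alpha$.

\subsection{Notation}
We write $A\lesssim B$ or $A=O(B)$ if $A\le CB$, and $A\sim B$ if $A\lesssim B\lesssim A$. The constant may depend on $d,\psi,\alpha,\Theta$, on fixed exponents, and on the measure under discussion. Measures are positive Borel measures, and $\hat\mu(\xi)=\int e^{-2\pi ix\cdot\xi}\,d\mu(x)$. A measure is \textbf{supported on} $E$ if its closed support lies in $E$. The letter $p$ denotes a prime. For $n\in\Z^d$, we write $p\mid n$ if $n\in p\Z^d$. A \textbf{dyadic} number is one of $1,2,4,\dots$.

An \textbf{approximation function} is a non-increasing $\psi:\N\to(0,1/3]$. The bound $1/3$ is a normalization, and formulas for particular functions are meant for large arguments. A \textbf{dimension function} is a continuous, strictly increasing $\alpha:[0,\infty)\to[0,\infty)$ with $\alpha(0)=0$. A \textbf{decay function} is a non-increasing $\Theta:[0,\infty)\to(0,\infty)$ that tends to $0$. Its mean over the ball of radius $X$ is
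\[
\Theta^*(X)=\frac d{X^d}\int_0^X\Theta(t)\,t^{d-1}\,dt,\qquad\Theta^*(0)=\Theta(0),
\]
which is again a decay function. We call $\Theta$ \textbf{doubling} if $\Theta(t)\lesssim\Theta(2t)$, and \textbf{regular} if $\Theta^*\lesssim\Theta$. Regular functions are doubling, because $\Theta^*(2t)\ge2^{-d}\Theta(t)$. If $t^\gamma\Theta(t)$ is eventually non-decreasing for some $\gamma<d$, then $\Theta$ is regular.

Finally, for $m\in\N$ and $X\ge1$, put
\[
\Nb(m,X)=\{x\in\R^d:\dist(x,m^{-1}\Z^d)\le1/X\}.
\]
Thus $x\in E(\psi)$ exactly when $x\in\Nb(q,1/\psi(q))$ for infinitely many $q$.

\section{Results}
We begin with Problem \ref{prob:E}. Given an approximation function $\psi$ and a decay function $\Theta$, define
\[
q_1=1,\qquad q_{k+1}=q_k+\Big\lceil\log\frac1{\psi(q_k)}\Big\rceil,\qquad
S(\psi,\Theta)=\sum_{k=1}^\infty\Theta\Big(\frac1{\psi(q_k)}\Big).
\]

\begin{theorem}\label{thm:main}
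Let $\psi$ be an approximation function with $\psi(q)\le q^{-\tau}$ for some $\tau>1+1/d$ and all large $q$. Let $\Theta$ be a regular decay function.
\begin{enumerate}
\item[(i)] If $S(\psi,\Theta)=\infty$, then a compact subset of $E(\psi)$ supports a probability measure with $|\hat\mu(\xi)|\lesssim\Theta(|\xi|)$. One may even take $\hat\mu(\xi)=o(\Theta(|\xi|))$ as $|\xi|\to\infty$.
\item[(ii)] If $S(\psi,\Theta)<\infty$, then every finite measure with $|\hat\mu(\xi)|\lesssim\Theta(|\xi|)$ satisfies $\mu(E(\psi))=0$.
\end{enumerate}
If $\log(1/\psi(q))\lesssim q$, then $S(\psi,\Theta)$ converges if and only if the following series does:
\begin{equation}\label{eq:simple}
\sum_{q=1}^\infty\frac{\Theta(1/\psi(q))}{\log(1/\psi(q))}.
\end{equation}
\end{theorem}

Part (i) will be proved for every approximation function and every doubling $\Theta$. For powers, doubling is enough in both parts.

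\begin{corollary}\label{cor:power}
Let $\tau>1+1/d$ and let $\Theta$ be a doubling decay function. Then $E(q^{-\tau})$ supports a probability measure with $|\hat\mu(\xi)|\lesssim\Theta(|\xi|)$ if and only if
\[
\int_2^\infty t^{1/\tau}\,\Theta(t)\,\frac{dt}{t\log t}=\infty .
\]
\end{corollary}

\begin{remark}
In each row of the table, with $\beta>0$, the rate is attained on $E(\psi)$ if and only if $\beta\le1$. The first two rows follow from \eqref{eq:simple}, and the third from $\log q_k\sim b^k$.
\[
\begin{array}{l|l}
\psi(q)&\Theta(t)\\\hline
q^{-\tau},\quad\tau>1+1/d&t^{-1/\tau}(\log\log t)^{-\beta}\\
\exp(-q^b),\quad0<b\le1&(\log t)^{1-1/b}(\log\log t)^{-\beta}\\
\exp(-q^b),\quad b>1&(\log\log\log t)^{-\beta}
\end{array}
\]
\end{remark}

\begin{remark}
Take $d=1$ and $\Theta=\theta$ as in \eqref{eq:FN}. As in \cite{FN}, we take $\theta$ to be decreasing. The growth conditions imposed there make $t^\gamma\theta(t)$ eventually non-decreasing for some $\gamma<1$, so $\theta$ is regular. The terms of \eqref{eq:simple} are comparable to $1/(q\chi(q)\log q)$. By Chebyshev's estimates, the series diverges exactly when \eqref{eq:FNcond} holds. Thus Theorem \ref{thm:main} removes the factor $\omega$ from \eqref{eq:FN} and shows that \eqref{eq:FNcond} is necessary. The necessity is the main point.

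For arbitrary $\psi$, the function $\Theta(t)=\sup_kk^{-1}\min\{1,(t\psi(q_k))^{-1}\}$ is a doubling decay function with $S(\psi,\Theta)=\infty$. So part (i) also contains \cite[Theorem 2.6]{FN}, which says that $E(\psi)$ supports a measure whose transform vanishes at infinity. For the Liouville numbers, see Bluhm \cite{Bluhm00} and Polasek and Rela \cite{PR}.
\end{remark}

\begin{remark}
Neither hypothesis of Theorem \ref{thm:main} can simply be dropped. The set $E(q^{-1-1/d})$ has full Lebesgue measure, so (ii) fails for it when $\Theta(t)=(1+t)^{-\gamma}$ and $d/(d+1)<\gamma<d$. Next let $d=1$, and let $\Theta=e^{-t_k}$ on $[t_k,t_{k+1})$ with $t_k$ growing fast enough. Then $S(\psi,\Theta)=\infty$, but (i) fails, because a nonzero compactly supported measure has $\int(1+\xi^2)^{-1}\log|\hat\mu(\xi)|\,d\xi>-\infty$. We have not determined the optimal rate for $\psi$ at the critical exponent, such as $\psi(q)=q^{-2}(\log q)^{-2}$ with $d=1$.
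\end{remark}

We turn to Problem \ref{prob:alpha}. For a dimension function $\alpha$, define
\[
T(\alpha,\Theta)=\sum_{n>1/\alpha(1)}\Theta\Big(\frac1{\alpha^{-1}(1/n)}\Big)^2 .
\]

\begin{theorem}\label{thm:hausdorff}
Let $\alpha$ be a dimension function with $\alpha(u)\le u^\nu$ for some $\nu>0$ and all small $u$. Let $\Theta$ be a doubling decay function.
\begin{enumerate}
\item[(i)] If $T(\alpha,\Theta)=\infty$, then there is a compact set $F$ with $\Ha(F)=0$ that supports a probability measure with $\hat\mu(\xi)=o(\Theta(|\xi|))$. If $\psi$ is an approximation function with $S(\psi,\Theta)=\infty$, we may also require $F\subset E(\psi)$.
\item[(ii)] If $T(\alpha,\Theta)<\infty$ and $\Theta^2$ is regular, then every finite measure with $|\hat\mu(\xi)|\lesssim\Theta(|\xi|)$ vanishes on all Borel sets of finite $\Ha$-measure.
\end{enumerate}
\end{theorem}

Suppose also that $\alpha(2u)\lesssim\alpha(u)$ for small $u$, and take $\Theta(t)=\sqrt{\alpha(1/t)}$. Then $T(\alpha,\Theta)$ is a tail of the harmonic series. The union of $F$ with any $\alpha$-set is therefore an $\alpha$-set as required in Problem \ref{prob:alpha}. Under the hypotheses of \cite[Theorem 2.3]{FN}, where $\psi(q)=\alpha^{-1}(q^{-2})$, the terms of \eqref{eq:simple} are comparable to $1/(q\log q)$. So that theorem also holds without its factor $\omega$. For powers, Theorem \ref{thm:hausdorff} gives the following.

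\begin{corollary}\label{cor:sset}
Let $0<s<d$ and $\beta\ge0$. There is a compact $s$-set in $\R^d$ supporting a probability measure with $|\hat\mu(\xi)|\lesssim|\xi|^{-s/2}(\log|\xi|)^{-\beta}$ for $|\xi|\ge2$ if and only if $\beta\le1/2$.
\end{corollary}

\begin{remark}
After a dilation we get $|\hat\mu(\xi)|\le|\xi|^{-s/2}$ for all $\xi\ne0$. So the conjecture of \cite{FN} is false as stated. Our measure is singular with respect to $s$-dimensional Hausdorff measure, and it does not answer the question of Mitsis.

For $d=1$ and $\alpha(u)=u$, Theorem \ref{thm:hausdorff}(i) is a form of Ivashev-Musatov's theorem \cite{IM} on singular measures with small Fourier coefficients. Dobronravov \cite{Dob1,Dob2} has constructed measures on sets of zero $s$-dimensional measure with $\hat\mu\in L^{2d/s}$, and has settled the corresponding question for Lorentz spaces. Theorem \ref{thm:hausdorff} is a pointwise counterpart of those results.
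\end{remark}

Sections \ref{sec:stability}--\ref{sec:construction} prove the existence statements. They use Kaufman's product construction together with the idea, taken from \cite{FN}, of spreading each factor over many scales. Sections \ref{sec:cover} and \ref{sec:null} prove Theorem \ref{thm:main}(ii), and they contain the main new idea. The Fourier bound for $\mu(\Nb(m,X))$ hardly depends on $m$, while $\Nb(m,X)$ contains $\Nb(q,X)$ for every divisor $q$ of $m$. We show that all the integers up to $N$ occur among the divisors of $O(N/\log N)$ integers of size at most $N^{1+\epsilon}$. This saves the missing logarithm. Section \ref{sec:hausdorff} proves Theorem \ref{thm:hausdorff}(ii).

\section{A convolution stability lemma}\label{sec:stability}
In Sections \ref{sec:stability}, \ref{sec:single} and \ref{sec:construction}, $\Theta$ is a doubling decay function. Iterating the doubling inequality gives an exponent $A\ge1$ such that
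\begin{equation}\label{eq:doubling}
\Theta(t)\lesssim\Big(\frac{1+t'}{1+t}\Big)^A\Theta(t')\qquad\text{for }0\le t\le t'.
\end{equation}

\begin{definition}
Let $\eta>0$. An \textbf{$\eta$-factor} is a smooth, $\Z^d$-periodic function $g\ge0$ whose Fourier coefficients satisfy $\hat g(0)=1$ and $|\hat g(n)|\le\eta\,\Theta(|n|)$ for $n\ne0$.
\end{definition}

Lemmas like the next one go back to Kaufman; compare \cite{Bluhm98,Hambrook,PR}.

\begin{lemma}\label{lem:stability}
For each $f\in C_c^\infty(\R^d)$ there is a constant $C_f$ such that, for every $\eta>0$ and every $\eta$-factor $g$,
\[
|\widehat{fg}(\xi)-\hat f(\xi)|\le C_f\,\eta\,\Theta(|\xi|)\qquad\text{for all }\xi\in\R^d.
\]
\end{lemma}
\begin{proof}
By monotonicity and \eqref{eq:doubling}, $\Theta(|n|)\lesssim(1+|\xi-n|)^A\Theta(|\xi|)$ for all $n$ and $\xi$. Expanding $g$ in its Fourier series gives
\[
|\widehat{fg}(\xi)-\hat f(\xi)|=\Big|\sum_{n\ne0}\hat g(n)\hat f(\xi-n)\Big|
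\lesssim\eta\,\Theta(|\xi|)\sum_{n\in\Z^d}(1+|\xi-n|)^A|\hat f(\xi-n)|.
\]
The last sum is bounded in $\xi$, since $\hat f$ is a Schwartz function.
\end{proof}

\section{The two series}\label{sec:series}
Here $\Theta$ is any decay function. Put
\[
X(q)=1/\psi(q),\qquad L(q)=\lceil\log X(q)\rceil .
\]
Both functions are non-decreasing. We have $X(q)\ge3$ and $\log X(q)\le L(q)\le2\log X(q)$, and $q_{k+1}=q_k+L(q_k)$. Call the index $k$ \textbf{long} if $L(q_k)>q_k$, and set
\[
S_1=\sum_{q\ge1}\frac{\Theta(X(q))}{L(q)},\qquad S_2=\sum_{k\text{ long}}\Theta(X(q_k)).
\]
The terms of $S_1$ are non-increasing, so
\begin{equation}\label{eq:condense}
S_1\le\sum_{N\text{ dyadic}}\frac{N\,\Theta(X(N))}{L(N)}\le2S_1 .
\end{equation}

\begin{lemma}\label{lem:series}
We have $S(\psi,\Theta)\sim S_1+S_2$. If $L(q)\lesssim q$, then $S(\psi,\Theta)\sim S_1$.
\end{lemma}
\begin{proof}
Clearly $S_2\le S(\psi,\Theta)$. The block $q_k\le q<q_{k+1}$ of $S_1$ has $L(q_k)$ terms, each at most $\Theta(X(q_k))/L(q_k)$. Hence $S_1\le S(\psi,\Theta)$.

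Conversely, fix $C\ge1$ and consider the indices $k$ with $L(q_k)\le Cq_k$. If a dyadic interval $[N,2N)$ contains such a $q_k$, then $L(N)\le2CN$. The $q_k$ in this interval are at least $L(N)$ apart, so there are at most $1+N/L(N)\le(2C+1)N/L(N)$ of them. Each contributes at most $\Theta(X(N))$. By \eqref{eq:condense}, these indices contribute $O(CS_1)$ in total. Take $C=1$ for the first claim and $C$ large for the second.
\end{proof}

This proves the last sentence of Theorem \ref{thm:main}.

For the series $T$, define $R_j$ by $\alpha(1/R_j)=4^{-j}$. We use only those $j$ large enough that $R_j\ge1$ and $R_j^\nu\le4^j$. The terms of $T$ are non-increasing, so
\begin{equation}\label{eq:T}
T(\alpha,\Theta)<\infty\quad\Longleftrightarrow\quad\sum_j4^j\,\Theta(R_j)^2<\infty .
\end{equation}

\section{Single-factor estimates}\label{sec:single}
Fix a smooth $\phi\ge0$ of integral $1$ supported in $\{|x|\le1/2\}$, and put $\phi_X(x)=X^d\phi(Xx)$. We have $|\hat\phi|\le1$, and $\hat\phi$ decays rapidly. So \eqref{eq:doubling} gives
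\begin{equation}\label{eq:bump}
\Theta(X)\,|\hat\phi(n/X)|\lesssim\Theta(|n|)\min\{1,X/|n|\}\qquad\text{for }X\ge1,\ n\ne0 .
\end{equation}

\subsection{Single-factor estimate for Theorem \ref{thm:main}}

\begin{lemma}\label{lem:primefactor}
Suppose $S(\psi,\Theta)=\infty$. For all $\eta,M>0$ there is an $\eta$-factor supported in $\bigcup_{p\ge M}\Nb(p,X(p))$.
\end{lemma}
\begin{proof}
We shall find weights $w_p\ge0$ and scales $X_p\ge X(p)$ such that
\begin{equation}\label{eq:weights}
\sum_pw_p=\infty,\qquad\sum_{p\mid n}w_p\,|\hat\phi(n/X_p)|\lesssim\Theta(|n|)\quad\text{for }n\in\Z^d\setminus\{0\}.
\end{equation}
This is enough. Choose $M'$ so that $W=\sum_{M\le p\le M'}w_p$ is as large as we please, and put
\[
g(x)=\frac1W\sum_{M\le p\le M'}\frac{w_p}{p^d}\sum_{a\in\Z^d}\phi_{X_p}\Big(x-\frac ap\Big).
\]
Then $g$ has the required support, and
\[
\hat g(n)=\frac1W\sum_{M\le p\le M',\ p\mid n}w_p\,\hat\phi(n/X_p).
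\]
So $g$ is an $O(1/W)$-factor.

To prove \eqref{eq:weights} we may assume $|n|\ge2$, since otherwise no prime divides $n$. We use Chebyshev's estimate $\sum_{N/2<p\le N}\log p\sim N$ for $N\ge2$, and the bound
\begin{equation}\label{eq:logsum}
\sum_{p\mid n}\log p\le\log|n| .
\end{equation}
By Lemma \ref{lem:series}, at least one of $S_1$ and $S_2$ diverges.

\paragraph*{Case 1: $S_1=\infty$.} Take $X_p=X(p)$ and $w_p=\Theta(X(p))\log p/L(p)$. The primes in $(N/2,N]$ have total weight $\gtrsim N\Theta(X(N))/L(N)$, so $\sum w_p=\infty$ by \eqref{eq:condense}. Since $X/\log X$ increases for $X\ge3$, we have
\[
\frac{\min\{1,X/|n|\}}{\log X}\le\frac1{\log|n|}\qquad\text{for }X\ge3 .
\]
Thus \eqref{eq:bump} gives $w_p|\hat\phi(n/X_p)|\lesssim\Theta(|n|)\log p/\log|n|$. Summing with \eqref{eq:logsum} proves \eqref{eq:weights}.

\paragraph*{Case 2: $S_2=\infty$.} List the $q_k$ with $k$ long as $N_1<N_2<\cdots$, and put $Y_j=X(N_j)$. We have $N_{j+1}\ge N_j+L(N_j)$, and so $L(N_{j+1})\ge N_{j+1}+1\ge L(N_j)+2$. It follows that
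\begin{equation}\label{eq:lacunary}
N_{j+1}>2N_j,\qquad N_{j+1}>\log Y_j,\qquad Y_{j+1}\ge eY_j .
\end{equation}
In particular the intervals $(N_j/2,N_j]$ are disjoint. For $p$ in the $j$th interval, take $X_p=Y_j$ and $w_p=\Theta(Y_j)\log p/N_j$. Give all other primes weight zero. When $N_j\ge2$, the $j$th interval has total weight comparable to $\Theta(Y_j)$. Hence $\sum w_p=\infty$.

Given $n$, let $J$ be the least index with $Y_J\ge|n|$. By \eqref{eq:bump} and \eqref{eq:lacunary}, the intervals with $j\le J$ contribute
\[
\lesssim\Theta(|n|)\sum_{j\le J}\min\{1,Y_j/|n|\}\lesssim\Theta(|n|)
\]
to the second sum in \eqref{eq:weights}. For $j>J$ we have $\Theta(Y_j)\le\Theta(|n|)$ and $N_j>\log|n|$. Hence $w_p\le\Theta(|n|)\log p/\log|n|$ on these intervals, and \eqref{eq:logsum} finishes the proof.
\end{proof}

\subsection{Single-factor estimate for Theorem \ref{thm:hausdorff}}
We need finite sets with square-root cancellation over a long range of frequencies and no logarithmic loss. For $d=1$ the next lemma is due to Andersson \cite{Andersson}, and we follow his use of a theorem of Katz. Character sums have also been used to build Salem sets by Lai, Shi and Xie \cite{LSX}.

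Katz's theorem \cite{Katz} states the following. If $\F_{p^h}=\F_p(\vartheta)$ with $h\ge2$, and $\varrho$ is a nontrivial multiplicative character of $\F_{p^h}$, then
\[
\Big|\sum_{a\in\F_p}\varrho(\vartheta+a)\Big|\le(h-1)\sqrt p .
\]

\begin{lemma}\label{lem:katz}
Let $D\in\N$ and $p\ge3$. There are points $x_a\in\R^d$, indexed by $a\in\F_p$, such that
\[
\Big|\frac1p\sum_ae^{-2\pi in\cdot x_a}\Big|\le\frac{d(D+1)}{\sqrt p}\qquad\text{for }n\in\Z^d,\ 0<|n|\le p^D .
\]
\end{lemma}
\begin{proof}
Put $h=d(D+1)$, $Y=p^{D+1}$ and $M=p^h-1=Y^d-1$. Write $\F_{p^h}=\F_p(\vartheta)$, let $\gamma$ generate $\F_{p^h}^\times$, and write $\vartheta+a=\gamma^{m_a}$. Define $x_a=(m_a/M)(1,Y,\dots,Y^{d-1})$. Then $n\cdot x_a=km_a/M$, where $k=\sum_in_iY^{i-1}$. Since $n\ne0$ and $|n_i|\le Y/3$, we have $0<|k|<M$. The character $\varrho(\gamma^m)=e^{-2\pi ikm/M}$ is therefore nontrivial, and Katz's theorem applies.
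\end{proof}

\begin{lemma}\label{lem:thinfactor}
Let $\alpha$ be as in Theorem \ref{thm:hausdorff}, and suppose $T(\alpha,\Theta)=\infty$. For all $\eta,\epsilon>0$ there is an $\eta$-factor $g$ such that $[0,1]^d\cap\supp g$ is covered by finitely many balls $B$ with $\sum\alpha(\diam B)\le\epsilon$.
\end{lemma}
\begin{proof}
We first thin out the divergent series in \eqref{eq:T}. For each $i\in\Z$, only finitely many $j$ satisfy $2^{-i-1}<\Theta(R_j)\le2^{-i}$. Keep only the largest of them. Its term is comparable to the sum of the terms in its class, so the series still diverges. Put $b_j=\min\{1,4^j\Theta(R_j)^2\}$ and discard also those $j$ with $b_j<j^{-2}$. The sum of $b_j$ over the remaining indices diverges.

Let $W\ge1$. Choose a finite set $J$ of remaining indices such that $W'=\sum_{j\in J}b_j$ lies in $[W,2W]$. We take these indices so large that
\[
m_j:=W^{-3/2}\,b_j\,4^j\ge2^j\ge3\qquad\text{for }j\in J .
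\]
Choose primes $p_j\in[m_j,2m_j]$. Then $R_j\le4^{j/\nu}\le p_j^{2/\nu}$. Let $x_{j,a}$ be the points given by Lemma \ref{lem:katz} for $p_j$ and $D=\lceil2/\nu\rceil+1$. Define
\[
g_j(x)=\frac1{p_j}\sum_{a\in\F_{p_j}}\sum_{z\in\Z^d}\phi_{R_j}(x-x_{j,a}-z),\qquad g=\frac1{W'}\sum_{j\in J}b_jg_j .
\]
Then $\hat g(0)=1$. For $n\ne0$ we claim that
\[
|\hat g_j(n)|\lesssim p_j^{-1/2}\min\{1,R_j/|n|\}^{2A}.
\]
For $|n|\le p_j^D$ this follows from Lemma \ref{lem:katz} and the decay of $\hat\phi$. For $|n|>p_j^D$ it follows from $|\hat\phi(n/R_j)|\lesssim(R_j/|n|)^{2A+1}$ and $R_j/|n|\le1/p_j$.

Now $b_jp_j^{-1/2}\le W^{3/4}b_j^{1/2}2^{-j}\le W^{3/4}\Theta(R_j)$. Also, \eqref{eq:doubling} gives
\[
\min\{1,R_j/|n|\}^A\lesssim\min\{1,\Theta(|n|)/\Theta(R_j)\}.
\]
Therefore
\[
|\hat g(n)|\lesssim W^{-1/4}\sum_{j\in J}\min\Big\{\Theta(R_j),\frac{\Theta(|n|)^2}{\Theta(R_j)}\Big\}\lesssim W^{-1/4}\,\Theta(|n|).
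\]
The last step holds because each interval $(2^{-i-1},2^{-i}]$ contains $\Theta(R_j)$ for at most one $j\in J$.

Finally, $[0,1]^d\cap\supp g_j$ is covered by $3^dp_j$ balls of diameter $1/R_j$. For the resulting cover,
\[
\sum\alpha(\diam B)\le3^d\sum_{j\in J}p_j4^{-j}\lesssim W^{-3/2}\,W'\lesssim W^{-1/2}.
\]
Taking $W$ large proves the lemma.
\end{proof}

\section{Construction of the measures}\label{sec:construction}

\begin{lemma}\label{lem:limit}
Let $\mathcal G_1,\mathcal G_2,\dots$ be families of functions, each containing an $\eta$-factor for every $\eta>0$. Then there are $g_k\in\mathcal G_k$ and a probability measure $\mu$ supported on $[0,1]^d\cap\bigcap_k\supp g_k$ such that $\hat\mu(\xi)=o(\Theta(|\xi|))$.
\end{lemma}
\begin{proof}
Start with a smooth $f_0\ge0$ of integral $1$ supported in $[0,1]^d$. Given $f_{k-1}$, use Lemma \ref{lem:stability} to choose a factor $g_k\in\mathcal G_k$ such that $f_k=f_{k-1}g_k$ satisfies
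\[
|\hat f_k(\xi)-\hat f_{k-1}(\xi)|\le2^{-k-1}\,\Theta(|\xi|)/\Theta(0)\qquad\text{for all }\xi .
\]
The functions $\hat f_k$ converge uniformly, and the measures $f_k\,dx$ on $[0,1]^d$ have masses in $[1/2,3/2]$. Let $\mu_0$ be a weak limit of a subsequence. Then $\hat\mu_0=\lim\hat f_k$, so $\mu_0\ne0$. It is supported in each of the closed sets $\supp g_k$. For every $K$,
\[
|\hat\mu_0(\xi)|\le|\hat f_K(\xi)|+2^{-K}\,\Theta(|\xi|)/\Theta(0).
\]
Here $\hat f_K$ decays rapidly, whereas $\Theta(t)\gtrsim(1+t)^{-A}$ by \eqref{eq:doubling}. Hence $\hat\mu_0(\xi)=o(\Theta(|\xi|))$. Normalizing $\mu_0$ gives $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $\mathcal G_k$ consist of the functions supported in $\bigcup_{p\ge k}\Nb(p,X(p))$. By Lemma \ref{lem:primefactor}, we may apply Lemma \ref{lem:limit}. Each point of $\supp\mu$ lies in $\Nb(p,X(p))$ for arbitrarily large $p$, and so lies in $E(\psi)$. Since $\hat\mu$ is bounded and $\hat\mu(\xi)=o(\Theta(|\xi|))$, we also have $|\hat\mu(\xi)|\lesssim\Theta(|\xi|)$ everywhere.
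\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hausdorff}(i)]
Let $\mathcal G_k$ consist of the functions with the covering property of Lemma \ref{lem:thinfactor} for $\epsilon=1/k$. Apply Lemma \ref{lem:limit} and put $F=\supp\mu$. For every $k$, the set $F$ has a cover with $\sum\alpha(\diam B)\le1/k$. The diameters necessarily tend to zero with $1/k$, so $\Ha(F)=0$. If $S(\psi,\Theta)=\infty$, alternate these families with those of the preceding proof. This gives $F\subset E(\psi)$ as well.
\end{proof}

\section{Covering the integers by common multiples}\label{sec:cover}
We say that a set $\mathcal C\subset\N$ \textbf{covers} $\mathcal A\subset\N$ if every element of $\mathcal A$ divides some element of $\mathcal C$. If $\mathcal C_1$ covers $\mathcal A_1$ and $\mathcal C_2$ covers $\mathcal A_2$, then the product set $\mathcal C_1\mathcal C_2$ covers $\mathcal A_1\mathcal A_2$.

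\begin{lemma}\label{lem:group}
Let $2\le Y\le Z$. Any set $\mathcal A$ of integers in $[1,Y]$ is covered by at most $1+2|\mathcal A|\log Y/\log Z$ integers not exceeding $Z$.
\end{lemma}
\begin{proof}
Split $\mathcal A$ into groups of size $\lfloor\log Z/\log Y\rfloor\ge\log Z/(2\log Y)$, the last one possibly smaller. Take the product of each group.
\end{proof}

We also use the classical sieve bound \cite[Chapter III.6]{Tenenbaum}
\begin{equation}\label{eq:sieve}
\#\{a\le x:\ a\text{ has no prime factor}\le z\}\lesssim\frac x{\log z}\qquad\text{for }2\le z\le x .
\end{equation}

\begin{lemma}[Covering lemma]\label{lem:cover}
Let $\epsilon>0$ and $N\ge2$. The positive integers up to $N$ are covered by $O_\epsilon(N/\log N)$ integers not exceeding $N^{1+\epsilon}$.
\end{lemma}

The primes in $(N/2,N]$ show that the order $N/\log N$ is best possible.

\begin{proof}
We may assume that $\epsilon\le1$ and that $N$ is large. Put $Z=N^{\epsilon/4}$ and $\ell=\log Z$, so that $\ell\ge e^2$. Call an integer \emph{smooth} if all its prime factors are at most $\ell$, and \emph{rough} if all of them exceed $\ell$. The integer $1$ is both.

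\paragraph*{Step 1: rough integers.} We claim that for $V\ge Z^3$, the rough integers $v\le V$ are covered by $O(V/\ell)$ integers not exceeding $VZ^2$.

Let $P$ and $P'$ range over the numbers $2^i\ell<Z$ with $i\ge0$. There are $O(\ell)$ such numbers, and $O(\log P')$ of them are at most $P'$. Let $I_P$ be the set of primes in $(P,\min\{2P,Z\}]$. It has $O(P/\log P)$ elements. By Lemma \ref{lem:group}, it is covered by a set $\mathcal C_P$ of integers not exceeding $Z$, where
\[
|\mathcal C_P|\lesssim1+P/\ell\lesssim P/\ell .
\]
We sort the $v$ by their number of prime factors up to $Z$, counted with multiplicity.

\emph{No such factor.} By \eqref{eq:sieve} there are $O(V/\ell)$ of these $v$. They cover themselves.

\emph{Exactly one.} Write $v=pa$ with $p\in I_P$. Then $a\le V/P$, and $a$ has no prime factor up to $Z$. Since $V/P\ge Z$, there are $O(V/(P\ell))$ possible values of $a$. Their products with the elements of $\mathcal C_P$ cover these $v$, and there are $O(V/\ell^2)$ such products. Summing over $P$ gives $O(V/\ell)$.

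\emph{At least two.} Write $v=pp'a$, where $p\le p'$ are the two smallest prime factors, with $p\in I_P$, $p'\in I_{P'}$ and $P\le P'$. Then $a\le V/(PP')$, and $a$ has no prime factor up to $P'$. Since $V/(PP')\ge Z\ge P'$, there are $O(V/(PP'\log P'))$ possible values of $a$. Multiply them by the elements of $\mathcal C_P\mathcal C_{P'}$. This covers these $v$ with a total of
\[
\lesssim\sum_{P'}\sum_{P\le P'}\frac P\ell\cdot\frac{P'}\ell\cdot\frac V{PP'\log P'}\lesssim\sum_{P'}\frac V{\ell^2}\lesssim\frac V\ell
\]
integers. Every integer used is at most $VZ^2$, so the claim follows.

\paragraph*{Step 2: all integers.} Write each $q\le N$ as $uv$, with $u$ smooth and $v$ rough. Put $\delta=1/\log\ell\le1/2$. Since $p^\delta\le e$ for $p\le\ell$, Mertens' estimate gives
\begin{equation}\label{eq:rankin}
\sum_{u\text{ smooth}}u^{\delta-1}=\prod_{p\le\ell}(1-p^{\delta-1})^{-1}\le\exp\Big(O\Big(\sum_{p\le\ell}\frac1p\Big)\Big)\le(\log\ell)^{O(1)} .
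\end{equation}
The number of $q\le N$ with $u>Z$ is therefore at most
\[
\sum_{\substack{u>Z\\u\text{ smooth}}}\frac Nu\le NZ^{-\delta}(\log\ell)^{O(1)}=Ne^{-\ell/\log\ell}(\log\ell)^{O(1)}\lesssim\frac N\ell .
\]
We let these $q$ cover themselves.

For dyadic $U\le Z$, let $\mathcal A_U$ be the set of smooth $u\le Z$ in $[U,2U)$. By Lemma \ref{lem:group}, it is covered by at most $1+2|\mathcal A_U|\log(2U)/\ell$ integers not exceeding $Z$. If $u\in\mathcal A_U$, then $v\le N/U$. Since $N/U\ge Z^3$, Step 1 applies with $V=N/U$. The products of the two covers are at most $NZ^3\le N^{1+\epsilon}$. Their total number is
\[
\lesssim\sum_U\frac N{U\ell}\Big(1+\frac{|\mathcal A_U|\log(2U)}\ell\Big)
\lesssim\frac N\ell\Big(1+\frac1\ell\sum_{u\text{ smooth}}\frac{\log(2u)}u\Big).
\]
Now $\log(2u)\le(2u)^\delta/\delta\le2u^\delta\log\ell$. So the last sum is at most $(\log\ell)^{O(1)}\lesssim\ell$, by \eqref{eq:rankin}. We have used $O(N/\ell)$ integers in all, and $\ell=(\epsilon/4)\log N$.
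\end{proof}

Applying Lemma \ref{lem:group} to the cover just constructed gives the form that we need.

\begin{corollary}\label{cor:cover}
Let $\kappa>1$, $N\ge2$ and $Y\ge N^\kappa$. The positive integers up to $N$ are covered by $O_\kappa(1+N/\log Y)$ integers not exceeding $Y$.
\end{corollary}

\section{A bound on the measure of $E(\psi)$}\label{sec:null}
In this section $\Theta$ is any decay function, and $\mu$ is a finite measure with $|\hat\mu(n)|\lesssim\Theta(|n|)$ for $n\in\Z^d$. The first lemma is the usual estimate for one denominator; compare \cite{PVZZ,HY,CH}.

\begin{lemma}\label{lem:fejer}
If $m\in\N$ and $X\ge2m$, then $\mu(\Nb(m,X))\lesssim(m/X)^d+\Theta^*(X)$.
\end{lemma}
\begin{proof}
Put $K=\lfloor X/(2m)\rfloor$, so that $X/4\le mK\le X/2$. Consider
\[
\Phi(x)=\prod_{i=1}^d\Big|\frac1K\sum_{r=0}^{K-1}e^{2\pi\sqrt{-1}\,rmx_i}\Big|^2\ge0 .
\]
If $x\in\Nb(m,X)$, then each $mx_i$ is within $1/(2K)$ of an integer, so $\Phi(x)\ge(2/\pi)^{2d}$. The frequencies of $\Phi$ are the vectors $mk$ with $k\in\Z^d$ and $\max_i|k_i|<K$, and its coefficients lie in $[0,K^{-d}]$. There are $O(r^{d-1})$ vectors $k$ with $\max_i|k_i|=r$. Hence
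\[
\mu(\Nb(m,X))\lesssim\int\Phi\,d\mu\lesssim K^{-d}\Big(1+\sum_{r=1}^Kr^{d-1}\Theta(mr)\Big)\le K^{-d}+\Theta^*(mK).
\]
Finally, $t^d\Theta^*(t)$ is increasing, so $\Theta^*(mK)\le4^d\Theta^*(X)$.
\end{proof}

\begin{lemma}\label{lem:null}
Let $\psi$ be as in Theorem \ref{thm:main}. If $S(\psi,\Theta^*)<\infty$, then $\mu(E(\psi))=0$.
\end{lemma}
\begin{proof}
Since $\tau>1+1/d$, we can fix $\lambda$ and $\kappa$ with
\[
\frac1\tau<\lambda<1-\frac1{d\tau},\qquad1<\kappa<\lambda\tau .
\]
Define the decay function $\Lambda(X)=\Theta^*(X)+(1+X)^{-d(1-\lambda)}$. We have $d(1-\lambda)\tau>1$, so $\sum_qX(q)^{-d(1-\lambda)}$ converges. Thus $S(\psi,\Lambda)<\infty$.

Let $X$ be large, and let $N\ge2$ satisfy $N^\kappa\le X^\lambda$. By Corollary \ref{cor:cover}, the integers up to $N$ are covered by $O(1+N/\log X)$ integers $m\le X^\lambda$. For each such $m$, Lemma \ref{lem:fejer} gives $\mu(\Nb(m,X))\lesssim\Lambda(X)$. Since $\Nb(q,X)\subset\Nb(m,X)$ whenever $q\mid m$, we obtain
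\begin{equation}\label{eq:union}
\mu\Big(\bigcup_{q\le N}\Nb(q,X)\Big)\lesssim\Big(1+\frac N{\log X}\Big)\Lambda(X).
\end{equation}

For each long index $k$, and for each dyadic $N$ with $L(N)\le2N$, define
\[
U_k=\bigcup_{q\le2L(q_k)}\Nb(q,X(q_k)),\qquad V_N=\bigcup_{q\le4N}\Nb(q,X(N)).
\]
For large $k$ and $N$ we have $(2L(q_k))^\kappa\le X(q_k)^\lambda$ and $(4N)^\kappa\le N^{\lambda\tau}\le X(N)^\lambda$. So \eqref{eq:union} applies and gives
\[
\mu(U_k)\lesssim\Lambda(X(q_k)),\qquad\mu(V_N)\lesssim\frac{N\Lambda(X(N))}{L(N)} .
\]
Both bounds are summable, by Lemma \ref{lem:series} and \eqref{eq:condense} applied to $\Lambda$. By the Borel--Cantelli lemma, $\mu$-almost every point lies in only finitely many of the sets $U_k$ and $V_N$.

Now let $q_k\le q<q_{k+1}$. If $k$ is long, then $q<2L(q_k)$, so $\Nb(q,X(q))\subset U_k$. Otherwise $q<2q_k$. In that case take the dyadic $N$ with $N\le q_k<2N$. Then $L(N)\le L(q_k)<2N$ and $q<4N$, so $\Nb(q,X(q))\subset V_N$. Each $U_k$ and each $V_N$ is assigned in this way to only finitely many $q$. Every point of $E(\psi)$ therefore lies in infinitely many of these sets, and $\mu(E(\psi))=0$.
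\end{proof}

If $\Theta$ is regular, then $S(\psi,\Theta^*)\lesssim S(\psi,\Theta)$. So Lemma \ref{lem:null} gives part (ii) of Theorem \ref{thm:main}, and the proof of that theorem is complete.

\begin{proof}[Proof of Corollary \ref{cor:power}]
Write $I(\Theta)$ for the integral in the statement. For any decay function, Lemma \ref{lem:series} and the substitution $t=q^\tau$ show that $S(q^{-\tau},\Theta)$ and $I(\Theta)$ converge together. If $I(\Theta)=\infty$, the measure is supplied by Section \ref{sec:construction}, where only doubling was used. Suppose $I(\Theta)<\infty$. Since $1/\tau<d$, Tonelli's theorem gives
\[
I(\Theta^*)=d\int_0^\infty\Theta(t)\,t^{d-1}\int_{\max\{2,t\}}^\infty\frac{X^{1/\tau-d-1}}{\log X}\,dX\,dt\lesssim\Theta(0)+I(\Theta)<\infty .
\]
Now apply Lemma \ref{lem:null}.
\end{proof}

\section{A bound on sets of finite generalized Hausdorff measure}\label{sec:hausdorff}
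It remains to prove Theorem \ref{thm:hausdorff}(ii). This is the classical energy argument.

\begin{proof}[Proof of Theorem \ref{thm:hausdorff}(ii)]
Fix a Schwartz function $\Phi\ge0$ such that $\Phi\ge1$ on the closed unit ball and $\hat\Phi$ is supported in that ball. For $R\ge1$, the regularity of $\Theta^2$ gives
\begin{align*}
\int\mu(B(x,1/R))\,d\mu(x)&\le\iint\Phi(R(x-y))\,d\mu(x)\,d\mu(y)\\
&=R^{-d}\int\hat\Phi(\xi/R)\,|\hat\mu(\xi)|^2\,d\xi\lesssim(\Theta^2)^*(R)\lesssim\Theta(R)^2,
\end{align*}
where balls are closed. By \eqref{eq:T}, it follows that $\sum_j4^j\mu(B(x,1/R_j))<\infty$ for $\mu$-almost every $x$. Fix $\epsilon>0$. As $J\to\infty$, the Borel sets
\[
G_J=\{x:\ \mu(B(x,1/R_j))\le\epsilon\,4^{-j}\text{ for all }j\ge J\}
\]
increase to a set of full $\mu$-measure.

Let $U$ be a closed set of diameter $r\le1/R_J$ that meets $G_J$. If $r=0$, then $\mu(U)=0$. Otherwise choose $j\ge J$ with $1/R_{j+1}<r\le1/R_j$. Then $\mu(U)\le\epsilon\,4^{-j}\le4\epsilon\,\alpha(r)$. Summing over covers gives $\mu(F\cap G_J)\le4\epsilon\,\Ha(F)$ for every Borel set $F$. If $\Ha(F)<\infty$, let $J\to\infty$ and then $\epsilon\to0$ to obtain $\mu(F)=0$.
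\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sset}]
Take $\alpha(u)=u^s$ and $\Theta(t)=t^{-s/2}(\log t)^{-\beta}$. Then $\Theta^2$ is regular because $s<d$, and the terms of $T(\alpha,\Theta)$ are comparable to $n^{-1}(\log n)^{-2\beta}$. For $\beta>1/2$, apply Theorem \ref{thm:hausdorff}(ii). For $\beta\le1/2$, take the union of the set $F$ from Theorem \ref{thm:hausdorff}(i) with any compact $s$-set, such as a self-similar Cantor set of dimension $s$.
\end{proof}

\end{document}
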